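\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\BD}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\N}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\bb}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\iy}{\infty}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Sharp existence ranges and uniqueness for a doubly critical Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
$$\begin{cases}-\Delta u-\frac{\la_1}{|x|^2}u=u^{2^*-1}+\nu\al u^{\al-1}v^\bb,& x\in\RN,\\
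-\Delta v-\frac{\la_2}{|x|^2}v=v^{2^*-1}+\nu\bb u^{\al}v^{\bb-1},& x\in\RN,\end{cases}$$
with $N\ge3$, $0<\la_2\le\la_1<\frac{(N-2)^2}{4}$, $\al,\bb>1$, $\al+\bb=2^*$ and $\nu>0$. For all exponents, we identify the positive solutions with the roots of one scalar equation and deduce their range of existence. The cubic case is solved completely: if $N=4$, $\al=\bb=2$ and $s=\sqrt{(1-\la_1)/(1-\la_2)}<1$, there is no positive solution for $\frac{s(1+s)}4\le\nu\le\frac{1+s}{4s^2}$, and for every other $\nu>0$ there is exactly one up to dilations, which is a ground state. We also obtain positive ground states for $\al<2\le\bb$ and small $\nu$, answering a question of Chen and Zou. Finally, positive ground states exist for all $\nu>0$ and all $\la_1>\la_2$ if and only if $\bb<2$.
\end{abstract}

\section{Introduction}

Binary Bose--Einstein condensates and two-component beams in Kerr-like media are modelled by coupled Gross--Pitaevskii equations. In the cubic case their standing waves solve
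\begin{equation}\label{GP}
-\Delta u+V_1(x)u=\mu_1u^3+\ga uv^2,\qquad -\Delta v+V_2(x)v=\mu_2v^3+\ga u^2v,
\end{equation}
and $\ga>0$ means that the components attract each other. With inverse-square potentials and critical powers, one arrives at
\begin{equation}\label{S}
\begin{cases}-\Delta u-\frac{\la_1}{|x|^2}u=|u|^{p-2}u+\nu\al|u|^{\al-2}u|v|^\bb,& x\in\RN,\\
-\Delta v-\frac{\la_2}{|x|^2}v=|v|^{p-2}v+\nu\bb|u|^{\al}|v|^{\bb-2}v,& x\in\RN,\\
(u,v)\in\BD:=D^{1,2}(\RN)\times D^{1,2}(\RN).\end{cases}
\end{equation}
Throughout, $N\ge3$, $\nu>0$, $\la_1,\la_2\in(0,\La_N)$ with $\La_N=\frac{(N-2)^2}4$, and
$$\al>1,\qquad \bb>1,\qquad \al+\bb=p:=2^*=\tfrac{2N}{N-2}.$$
The system is invariant under the dilations $(u,v)\mapsto\mu^{\frac{N-2}2}(u(\mu\,\cdot),v(\mu\,\cdot))$. Put
$$a:=\sqrt{\La_N-\la_1},\qquad b:=\sqrt{\La_N-\la_2},\qquad s:=a/b .$$
After exchanging the components we may assume $\la_1\ge\la_2$, that is, $s\le1$.

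Let $|\cdot|_q$ be the $L^q$ norm, $\|u\|_{\la_i}^2:=\int_{\RN}(|\nabla u|^2-\la_i|x|^{-2}u^2)$ and $\|(u,v)\|_\BD^2:=\|u\|_{\la_1}^2+\|v\|_{\la_2}^2$. The solutions of \eqref{S} are the critical points of
$$J_\nu(u,v):=\frac12\|(u,v)\|_\BD^2-\frac1p\int_{\RN}F(u,v),\qquad F(u,v):=|u|^p+|v|^p+p\nu|u|^\al|v|^\bb.$$
By Terracini \cite{T}, the equation $-\Delta z-\la_i|x|^{-2}z=z^{p-1}$ has a positive solution $z_i\in D^{1,2}(\RN)$, unique up to dilations, which is extremal in
$$S_i|u|_p^2\le\|u\|_{\la_i}^2,\qquad S_i:=(1-\la_i/\La_N)^{\frac{N-1}N}S.$$
Here $S$ is the Sobolev constant. The energy of $z_i$ is $M_i:=\frac1NS_i^{N/2}$, so $M_1/M_2=s^{N-1}$.

\begin{definition}
A solution $(u,v)$ of \eqref{S} is nontrivial if $u\not\equiv0$ and $v\not\equiv0$, and positive if $u,v>0$ in $\RN\setminus\{0\}$. A ground state is a nontrivial solution of least energy among all nontrivial solutions, including the nonradial and sign-changing ones.
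\end{definition}

All nontrivial solutions lie in
$$\N_\nu:=\{(u,v)\in\BD:\ u\not\equiv0,\ v\not\equiv0,\ J_\nu'(u,v)(u,0)=J_\nu'(u,v)(0,v)=0\}.$$
Hence a nontrivial solution with energy $c_\nu:=\inf_{\N_\nu}J_\nu$ is a ground state.

For $\la_1\ge\la_2$, Chen and Zou \cite[Theorems 1.1--1.3]{CZ} found a positive ground state in each of the following cases:
\begin{itemize}
\item[(a)] $\nu>\nu_0:=\frac1p[(1+s^{-2})^{p/2}-2]$;
\item[(b)] $\bb<2$, or $\al<2$ and $\la_1=\la_2$, with $\nu>0$ arbitrary;
\item[(c)] $N=4$, $\al=\bb=2$ and $\nu<\nu_1:=\frac12\min\{s^2,\,s^{3/2}/(1+s^3)\}$;
\item[(d)] $N=3$, $\al,\bb\ge2$ and $\nu$ below a non-explicit constant depending on $\la_1,\la_2$.
\end{itemize}
For $\al<2\le\bb$, $\la_1>\la_2$ and small $\nu$, they left the existence of ground states as an open question. Later, Esposito, L\'opez-Soriano and Sciunzi \cite{ELS} proved that all positive solutions of \eqref{S} are radial, and that for $\la_1=\la_2$ the two components are proportional.

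{\it Our aim is to treat all $\nu>0$ when $\la_1\ne\la_2$.} The first result covers all exponents.

\begin{theorem}\label{th1}
There is a continuous function $R:(0,\iy)\to(0,\iy)$, depending only on $\al,\bb,\nu$, such that the positive solutions of \eqref{S}, counted up to dilations, are in one-to-one correspondence with the roots of $R(k)=s$. For $\la_1\ge\la_2$ the following hold.
\begin{itemize}
\item[(1)] If $\al>2$ or $\bb<2$, then \eqref{S} has a positive solution for every $\nu>0$.
\item[(2)] If $\al\le2\le\bb$, then $s_*(\nu):=\inf R>0$, and $s_*(\nu)<1$ unless $\al=\bb=2$ and $\nu=\frac12$. System \eqref{S} has a positive solution if $s>s_*(\nu)$, and none if $s<s_*(\nu)$.
\item[(3)] If $\al<2<\bb$, there is a positive solution also for $s=s_*(\nu)$, and there are at least two for $s>s_*(\nu)$.
\end{itemize}
\end{theorem}

In the cubic case the answer is complete and explicit.

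\begin{theorem}\label{th2}
Let $N=4$, $\al=\bb=2$ and $\la_1>\la_2$. Define
$$\nu_-:=\frac{s(1+s)}4,\qquad \nu_+:=\frac{1+s}{4s^2}.$$
\begin{itemize}
\item[(1)] If $\nu_-\le\nu\le\nu_+$, then \eqref{S} has no positive solution.
\item[(2)] If $0<\nu<\nu_-$ or $\nu>\nu_+$, then \eqref{S} has exactly one positive solution up to dilations. It is a ground state, with energy $c_\nu$.
\end{itemize}
\end{theorem}

In dimension three we obtain an explicit range which does not depend on $\la_1,\la_2$.

\begin{theorem}\label{th3}
Let $N=3$, $\al,\bb>2$, and suppose that
\begin{equation}\label{conv}
4k^{\al-\bb}+\nu\big(\bb(\bb-2)k^{-\bb}+\al(\al-2)k^{\al}\big)>2\al\bb\nu^2\qquad\text{for all }k>0.
\end{equation}
Then for all $\la_1,\la_2$, \eqref{S} has exactly one positive solution up to dilations. It is a ground state, with energy $c_\nu$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] The constants $\nu_1$ and $\nu_0$ in (c) and (a) are replaced in Theorem \ref{th2} by the optimal ones. As $s\to0$ we have $\nu_1\sim s^2/2$ and $\nu_0\sim s^{-4}/4$, whereas $\nu_-\sim s/4$ and $\nu_+\sim s^{-2}/4$.
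\item[(2)] Condition \eqref{conv} holds if $\nu\le\frac{\min\{\al,\bb\}-2}{2\max\{\al,\bb\}}$. For $\al=\bb=3$ it means $\nu<\frac23$. This bound cannot be raised: for $\nu>\frac23$ and $\la_1=\la_2$ there are three positive solutions, whose ratios $k=v/u$ solve $(1-k^2)(1+k^2-3\nu k)=0$.
\end{itemize}
\end{remark}

The next result answers the question of \cite{CZ}. Together with (b)--(d), it shows that a positive ground state exists for small $\nu>0$, whatever the other parameters are.

\begin{theorem}\label{th4}
Let $\al<2\le\bb$, $\la_1>\la_2$ and $0<\nu\le\frac1{15}s^{(N-1)\bb/p}$. Then \eqref{S} has a positive ground state $(u_\nu,v_\nu)$ with $J_\nu(u_\nu,v_\nu)=c_\nu<M_2$. As $\nu\to0$, we have $c_\nu\to M_2$ and $\|u_\nu\|_{\la_1}\to0$.
\end{theorem}

One might now expect a positive ground state for every $\nu>0$, at least when Theorem \ref{th1}(1) provides a positive solution. This is false, and the condition $\bb<2$ in (b) is optimal.

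\begin{theorem}\label{th5}
Fix $N,\al,\bb$. System \eqref{S} has a positive ground state for all $\nu>0$ and all $\la_1>\la_2$ if and only if $\bb<2$. Moreover, if $\al>2$ and $\bb\ge2$, there are $\nu>0$ and $\la_1>\la_2$ for which positive solutions exist, but a nontrivial sign-changing solution has lower energy than all of them.
\end{theorem}

\begin{remark}
Outside the cubic case, $s_*(\nu)$ is defined through a shooting problem and we have no closed formula for it. When $\bb\ge2$ and $(\al,\bb)\neq(2,2)$, we do not determine the exact set of $\nu$ for which some positive solution is a ground state.
\end{remark}

We mention some further related work. Versions of \eqref{S} with a weight in the coupling term are treated in \cite{AFP,CLO}, and ground states for $\la_1=\la_2$ in \cite{LZ}. For $N=4$ and $\al=\bb=2$, the Emden--Fowler transformation turns \eqref{S} into \eqref{GP} on the line, with $V_1=a^2$, $V_2=b^2$, $\mu_1=\mu_2=1$ and $\ga=2\nu$. The numbers $\nu_\pm$ are the known bifurcation values of that system, see Yang \cite{Y}. Existence results for \eqref{GP} with eigenvalue thresholds of this kind go back to \cite{AC,BWW,FL}. Finding the optimal existence range for unequal constant potentials is known as Sirakov's open problem \cite{Si,WZZ}, and Section 3.1 settles it on the line for $\mu_1=\mu_2$. Uniqueness for \eqref{GP} was known for small coupling \cite{I,WY} and for equal potentials \cite{WY,CLWY}.

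The strategy of deriving uniqueness from nondegeneracy, and of studying the oscillation of solutions of the linearized system, was used for other one-dimensional systems by Lopes \cite{L} and by An, Chern and Shi \cite{ACS}. Step 1 of Lemma \ref{nondeg} is an argument of this type. The main new ingredients are the comparison of trajectories in Lemma \ref{shoot}, the identity \eqref{ZK}, and the sign estimate in Lemma \ref{sign}.

The paper is organized as follows. Theorem \ref{th1} is proved in Section 2 by shooting. Theorems \ref{th2} and \ref{th3} are proved in Section 3, where we also set up the variational tools used for Theorem \ref{th4} in Section 4. Section 5 contains the proof of Theorem \ref{th5}.

\section{Proof of Theorem \ref{th1}: A shooting method}

\subsection{Reduction to even decreasing profiles}

Write a radial function as $u(x)=|x|^{-\frac{N-2}2}U(\log|x|)$, and call $U$ its profile. Then $\|u\|_{\la_1}^2=|\mathbb S^{N-1}|\int_\R(U'^2+a^2U^2)$ and $\int_{\RN}F(u,v)=|\mathbb S^{N-1}|\int_\R F(U,V)$. Dilations become translations.

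Positive solutions of \eqref{S} are smooth away from the origin. By the symmetry theorem of \cite{ELS}, which holds for all $\la_1,\la_2\in(0,\La_N)$, $\nu>0$ and $\al,\bb>1$ with $\al+\bb=2^*$, they are radial about the origin. So they correspond to the positive solutions $U,V\in H^1(\R)$ of
\begin{equation}\label{ode}
U''=a^2U-G_U(U,V),\qquad V''=b^2V-G_V(U,V),\qquad G:=F/p.
\end{equation}
For these solutions $U,V,U',V'\to0$ at $\pm\iy$, and
\begin{gather}
U'^2+V'^2=a^2U^2+b^2V^2-2G(U,V),\label{en}\\
\big(U'^2-a^2U^2+\tfrac2pU^p\big)'=-2\nu V^\bb(U^\al)'.\label{en1}
\end{gather}

Let $\kappa=\frac12\min\{a,b\}$ and $W=\max\{U,V\}$. If $U\ge V$, then $G_U\le(1+\nu\al)U^{p-1}$, and similarly if $V\ge U$. Hence there is $\e>0$ such that the larger component satisfies $U''\ge\kappa^2U$, respectively $V''\ge\kappa^2V$, wherever $W\le\e$. Thus $W''\ge\kappa^2W$ there in the sense of distributions. Consequently, for any positive solution tending to zero at $-\iy$,
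\begin{equation}\label{decay}
W\le\e\ \text{ on }(-\iy,T]\quad\Longrightarrow\quad W'\ge\kappa W\ \text{ a.e. on }(-\iy,T].
\end{equation}
The same holds at $+\iy$ with the opposite sign, so $W$ decays exponentially.

The next lemma needs some care, since \eqref{ode} is not Lipschitz on the axes when $\min\{\al,\bb\}<2$.

\begin{lemma}\label{even}
After a translation, every positive $H^1$ solution of \eqref{ode} is even and satisfies $U',V'<0$ on $(0,\iy)$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We show that $U',V'>0$ near $-\iy$.

Take $T$ as in \eqref{decay}, with $\e$ small, and let $L=\pi+2/(\kappa a^2)$. Suppose that $U'\le0$ somewhere in $(-\iy,T-L]$. Then there is $t_1\le T-L$ with $U'(t_1)=0$ and $U''(t_1)\le0$. Put
$$q:=U''/U=a^2-U^{p-2}-\nu\al U^{\al-2}V^\bb.$$
Consider a point of $(-\iy,T]$ at which $q\le0$ and $U'\le0$. There $V>U$, so $V'\ge\kappa V$. Also $\nu\al U^{\al-2}V^\bb\ge a^2/2$, which forces $\al<2$ because $\e$ is small. Therefore
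$$q'=\big[(2-\al)\nu\al U^{\al-2}V^\bb-(p-2)U^{p-2}\big]\frac{U'}U-\nu\al\bb U^{\al-2}V^\bb\frac{V'}V\le-\frac{\kappa a^2}2 .$$
It follows that $q\le0$ and $U'\le0$ persist on $[t_1,T]$, and that $q\le-1$ on $[t_1+L-\pi,t_1+L]$. By Sturm's comparison theorem $U$ has a zero, a contradiction. The same argument applies to $V$.

{\bf Step 2.} Let $t_0$ be the first zero of $U'V'$. We show that $U'(t_0)=V'(t_0)=0$.

Otherwise we may suppose $U'(t_0)=0<V'(t_0)$. If $U''(t_0)=0$, then $U'''(t_0)=-G_{UV}V'<0$, so $U'<0$ just before $t_0$, which is false. Hence $U''(t_0)<0$. For $t>t_0$ with $U(t)<U(t_0)$, define $t^*<t_0$ by $U(t^*)=U(t)$. Let $(t_0,t_2)$ be the maximal interval on which $U'(t)<0$ and $V(t)>V(t^*)$; it is nonempty. On it, \eqref{en1} gives
$$U'(t)^2-U'(t^*)^2=2\nu\int_{t_0}^t\big(V(r)^\bb-V(r^*)^\bb\big)(-U^\al)'(r)\,dr,$$
which is positive and increasing in $t$. Since $U>0$, we conclude that $t_2<\iy$, $U'(t_2)<-U'(t_2^*)$ and $V(t_2)=V(t_2^*)$. Then \eqref{en} gives $|V'(t_2)|<V'(t_2^*)$, while $dt^*/dt<-1$ at $t_2$. So $V(t)-V(t^*)$ has a positive derivative at $t_2$. This is impossible, as it is positive before $t_2$ and vanishes at $t_2$.

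The lemma now follows from uniqueness for the initial value problem at $t_0$.
\end{proof}

\subsection{The shooting problem}

We prescribe $U(0)$ and $V(0)$, and regard $a,b$ as unknown. For a solution as in Lemma \ref{even}, the functions $y=U/U(0)$ and $w=V/V(0)$ satisfy
\begin{equation}\label{ivp}
\begin{cases}y''=a^2y-Ay^{p-1}-\al By^{\al-1}w^\bb,& y(0)=1,\ y'(0)=0,\\
w''=b^2w-Cw^{p-1}-\bb Dy^\al w^{\bb-1},& w(0)=1,\ w'(0)=0,\end{cases}
\end{equation}
where
\begin{equation}\label{coef}
A=U(0)^{p-2},\quad B=\nu U(0)^{\al-2}V(0)^\bb,\quad C=V(0)^{p-2},\quad D=\nu U(0)^\al V(0)^{\bb-2}.
\end{equation}
Integrating \eqref{en1} and its analogue for $V$ over $(0,\iy)$, we get
\begin{equation}\label{ab}
a^2=\tfrac2pA+2\sg B,\qquad b^2=\tfrac2pC+2(1-\sg)D,
\end{equation}
with $\sg=\int_0^\iy w^\bb(-y^\al)'\in(0,1)$.

Conversely, take any $A,B,C,D>0$ and $\sg\in[0,1]$, define $a,b>0$ by \eqref{ab}, and solve \eqref{ivp}. Put
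$$I_1(t)=\sg+\int_0^tw^\bb(y^\al)',\qquad I_2(t)=1-\sg+\int_0^ty^\al(w^\bb)'.$$
As long as $y,w>0$, we have $I_1+I_2=y^\al w^\bb$ and
\begin{gather}
y'^2=a^2y^2-\tfrac2pAy^p-2BI_1,\qquad w'^2=b^2w^2-\tfrac2pCw^p-2DI_2,\label{speed}\\
\frac{yy''-y'^2}B+\frac{ww''-w'^2}D=-\frac{p-2}p\Big(\frac ABy^p+\frac CDw^p\Big)-(p-2)y^\al w^\bb.\label{vir}
\end{gather}
Call $\sg$ {\it admissible} if $y,w>0$ and $y',w'<0$ on $(0,\iy)$, and $y,w\to0$ at infinity. In this case \eqref{speed} shows that $I_1,I_2$ decrease to zero. Hence
\begin{equation}\label{adm}
I_1,I_2>0,\qquad |y'|\le ay,\qquad |w'|\le bw,\qquad \sg=\int_0^\iy w^\bb(-y^\al)'.
\end{equation}

\begin{lemma}\label{shoot}
For any $A,B,C,D>0$ there is exactly one admissible $\sg$, and it depends continuously on $(A,B,C,D)$. For this $\sg$, the numbers $a-b$ and $A+\al B-C-\bb D$ have the same sign, or both vanish.
\end{lemma}

\begin{proof}
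{\bf Step 1.} Existence.

Let $\mathcal S_1$ be the set of $(A,B,C,D,\sg)$ such that $\sg>0$, $w''(0)<0$ and, for some $\tau>0$,
$$y,\ w,\ I_1,\ -w'>0\ \text{ on }(0,\tau],\qquad\text{and}\qquad y'(\tau)>0\ \text{ or }\ I_2(\tau)<0.$$
Define $\mathcal S_2$ by exchanging $(y,I_1,\sg)$ and $(w,I_2,1-\sg)$. These sets are open in $(0,\iy)^4\times[0,1]$. They are disjoint, as one sees at the smaller of the two times $\tau$, and by \eqref{adm} they contain no admissible value. Since
\begin{equation}\label{acc}
-y''(0)=\tfrac{p-2}pA+(\al-2\sg)B,\qquad -w''(0)=\tfrac{p-2}pC+(\bb-2+2\sg)D,
\end{equation}
the value $\sg=1$ lies in $\mathcal S_1$ and $\sg=0$ lies in $\mathcal S_2$. So some $\sg\in(0,1)$ lies in neither set. We show that every such $\sg$ is admissible.

Suppose $y''(0)\ge0$. Then $w''(0)<0$ by \eqref{vir}, and either $y''(0)>0$, or $y''(0)=0$ and $y^{(4)}(0)=-\al\bb Bw''(0)>0$. So $y'>0$ for small $t>0$, and we are in $\mathcal S_1$. Hence $y''(0)<0$, and likewise $w''(0)<0$.

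Let $(0,\tau)$ be the maximal interval on which $y,w,-y',-w',I_1,I_2>0$, and suppose $\tau<\iy$. By \eqref{speed}, $y\ge e^{-at}$ and $w\ge e^{-bt}$ there, so $y(\tau),w(\tau)>0$. By symmetry we may assume that $y'(\tau)=0$ or $I_2(\tau)=0$. None of the following can happen at $\tau$:
\begin{itemize}
\item $y'=w'=0$, since then $y'',w''\ge0$, contrary to \eqref{vir};
\item $y'=I_1=0$, since then $a^2=\frac2pAy^{p-2}<\frac2pA$, and similarly $w'=I_2=0$;
\item $I_1=I_2=0$, since $I_1+I_2=y^\al w^\bb>0$.
\end{itemize}
Thus $w'(\tau)<0$ and $I_1(\tau)>0$. If $I_2(\tau)=0$, then $I_2'(\tau)<0$. If $y'(\tau)=0$, then $y''(\tau)>0$, because $y''(\tau)=0$ would give $y'''(\tau)>0$ and so $y'>0$ just before $\tau$. In both cases we are in $\mathcal S_1$, a contradiction.

So $\tau=\iy$ and $y,w$ decrease to limits. Their first and second derivatives tend to zero, and \eqref{vir} shows that both limits vanish.

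{\bf Step 2.} Let $\sg$ be admissible for $(A,B,C,D)$, and $\tilde\sg$ for $(A,B,\ell C,\ell D)$ with $\ell\ge1$. We claim that $\sg>\tilde\sg$ if $\ell>1$, and $\sg=\tilde\sg$ if $\ell=1$.

If not, we may assume that $\sg\le\tilde\sg$ and $(\sg,1)\ne(\tilde\sg,\ell)$. Write the two trajectories as graphs $w=\Gamma(y)$ and $w=\tilde\Gamma(y)$ over $(0,1]$. By Step 1 and \eqref{acc},
$$-y''(0)\ge-\tilde y''(0)>0,\qquad 0<-w''(0)<-\tilde w''(0).$$
So $\Gamma'(1)=w''(0)/y''(0)<\tilde\Gamma'(1)$, and $\Gamma>\tilde\Gamma$ just to the left of $1$. By \eqref{ab} and \eqref{speed},
\begin{align*}
y'^2&=\tfrac2pA(y^2-y^p)+2B\Big(\int_y^1\Gamma(r)^\bb\,d(r^\al)-\sg(1-y^2)\Big),\\
w'^2&=\tfrac2pC(w^2-w^p)+2D\Big(\int_w^1\Gamma^{-1}(r)^\al\,d(r^\bb)-(1-\sg)(1-w^2)\Big).
\end{align*}
Suppose that the graphs meet in $(0,1)$, and let $y_1$ be the largest such point. At that intersection these formulas give $y'^2>\tilde y'^2$ and $w'^2<\tilde w'^2/\ell$. Hence $\Gamma'(y_1)<\tilde\Gamma'(y_1)$, which contradicts $\Gamma>\tilde\Gamma$ on $(y_1,1)$. So $\Gamma>\tilde\Gamma$ on $(0,1)$, and \eqref{adm} gives $\sg=\int_0^1\Gamma^\bb\,d(r^\al)>\tilde\sg$, again a contradiction.

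{\bf Step 3.} Conclusion.

Uniqueness is the case $\ell=1$ of Step 2. The graph of $\sg$ is the complement of $\mathcal S_1\cup\mathcal S_2$. It is closed, so $\sg$ is continuous.

If $A+\al B=C+\bb D$, then $\sg=\al/p$ is admissible, with $a=b$ and $y=w=\sech^{\frac2{p-2}}(\frac{p-2}2at)$. If $\ell:=(A+\al B)/(C+\bb D)>1$, Step 2 therefore gives $\sg>\al/p$, and so $a^2>\frac2p(A+\al B)>\frac2p(C+\bb D)>b^2$. The remaining case is symmetric.
\end{proof}

For $k>0$, apply Lemma \ref{shoot} to the coefficients \eqref{coef} with $V(0)/U(0)=k$. By \eqref{decay} and \eqref{adm}, this gives a positive even $H^1$ solution of \eqref{ode} for certain $a,b$. Define
$$R(k):=a/b.$$
The scaling $(U,V)\mapsto\mu^{\frac2{p-2}}(U(\mu\,\cdot),V(\mu\,\cdot))$ multiplies $a$ and $b$ by $\mu$ and preserves $k$. Hence $R$ is well defined and continuous. By Lemmas \ref{even} and \ref{shoot}, for given $a,b$ the positive $H^1$ solutions of \eqref{ode}, up to translations, correspond bijectively to the roots of $R(k)=a/b$.

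\begin{lemma}\label{limits}
Let $r_\nu$ be the positive root of $r(r+\frac{p-2}2)=p\nu$. Then
$$\lim_{k\to\iy}R(k)=\begin{cases}0,&\al>2,\\ r_\nu,&\al=2,\\ \iy,&\al<2,\end{cases}\qquad
\lim_{k\to0}R(k)=\begin{cases}\iy,&\bb>2,\\ 1/r_\nu,&\bb=2,\\ 0,&\bb<2.\end{cases}$$
If the solutions are scaled so that $b=\sqrt{\La_N-\la_2}$ is fixed, then $V$ converges locally uniformly to the even profile of $z_2$ as $k\to\iy$.
\end{lemma}

\begin{proof}
By symmetry it is enough to let $k\to\iy$. Normalize $V(0)=1$, so that $(A,B,C,D)=(k^{2-p},\nu k^{2-\al},1,\nu k^{-\al})$. By \eqref{ab}, $b\to b_0:=\sqrt{2/p}$. Since $0<y,w\le1$, \eqref{ivp} shows that $w\to w_0:=\sech^{\frac2{p-2}}(\frac{p-2}2b_0t)$ locally uniformly. After rescaling, this is the last assertion.

If $\al>2$, then $a\to0$ by \eqref{ab}.

If $\al<2$, then $B\to\iy$. Suppose that $a$ is bounded along a sequence. Since $y\ge e^{-at}$ and $w\ge e^{-bt}$, we get $y''\to-\iy$ uniformly on $[0,1]$, contrary to $y>0$. So $a\to\iy$.

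If $\al=2$, then $B=\nu$ and $a$ is bounded. Along a subsequence $a\to a_0$ and $y\to y_0$, where $y_0$ is even, $0<y_0\le1$, and
$$-y_0''-2\nu w_0^{p-2}y_0=-a_0^2y_0.$$
If $a_0=0$, then $y_0$ is strictly concave and positive on $\R$, which is impossible. So $a_0>0$, and $y_0$ is a positive $L^2$ eigenfunction. A direct computation shows that $w_0^{r_\nu}$ is a positive eigenfunction of the same operator, with eigenvalue $-r_\nu^2b_0^2$. Hence $a_0=r_\nu b_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The correspondence was established above. By Lemma \ref{shoot}, $R(k)-1$ has the sign of
$$h(k):=1+\nu\al k^\bb-k^{p-2}-\nu\bb k^{\bb-2}.$$
The function $(1+k^p+p\nu k^\bb)(1+k^2)^{-p/2}$ tends to $1$ both at $0$ and at $\iy$, and its derivative is $-pk(1+k^2)^{-p/2-1}h(k)$. So $h$ takes both signs unless $h\equiv0$, which happens only for $\al=\bb=2$, $\nu=\frac12$. In that case $R\equiv1$. In all other cases $R$ takes values on both sides of $1$. Statements (1)--(3) now follow from Lemma \ref{limits} and the intermediate value theorem.
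\end{proof}

\section{Proof of Theorems \ref{th2} and \ref{th3}: The cases $N=4$ and $N=3$}

\subsection{Nondegeneracy and uniqueness}

In this subsection $\al,\bb\ge2$, and $(U,V)$ is a solution as in Lemma \ref{even}. Put
\begin{gather*}
H_{11}=(p-2)U^p+\nu\al(\al-2)U^\al V^\bb,\qquad H_{12}=\nu\al\bb U^\al V^\bb,\\
H_{22}=(p-2)V^p+\nu\bb(\bb-2)U^\al V^\bb.
\end{gather*}
We shall use the condition
\begin{itemize}
\item[$({\bf P})$] $H_{11}H_{22}>H_{12}^2$ for all values $U,V>0$.
\end{itemize}
It says that $(X,Y)\mapsto F(\sqrt X,\sqrt Y)$ has a positive definite Hessian in the open quadrant. For $\al=\bb=2$ it means $\nu<\frac12$. For $N=3$ it is \eqref{conv}, with $k=V/U$.

If $(\phi,\psi)$ solves the linearization of \eqref{ode} at $(U,V)$, then $f=\phi/U$ and $g=\psi/V$ satisfy
\begin{equation}\label{lin}
(U^2f')'=-H_{11}f-H_{12}g,\qquad (V^2g')'=-H_{12}f-H_{22}g.
\end{equation}
In particular, $(\xi,\eta):=(-U'/U,-V'/V)$ solves \eqref{lin}. Let $m_1:=U^2\xi'$ and $m_2:=V^2\eta'$. Both vanish at infinity, so for $t\ge0$
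\begin{equation}\label{m}
m_1=\int_t^\iy(H_{11}\xi+H_{12}\eta)>0,\qquad m_2=\int_t^\iy(H_{12}\xi+H_{22}\eta)>0.
\end{equation}
Thus $\xi$ and $\eta$ increase from $\xi(0)=\eta(0)=0$. Define
$$\Theta:=\frac{H_{11}}{m_1^2}-\frac{2H_{12}}{m_1m_2}+\frac{H_{22}}{m_2^2},\qquad \chi:=H_{12}\Big(\frac\eta{m_1}+\frac\xi{m_2}\Big).$$
Under $({\bf P})$ we clearly have $\Theta>0$. For strong cubic coupling the sign is reversed.

\begin{lemma}\label{sign}
Let $\al=\bb=2$ and $\ga:=2\nu>1$. Then $\Theta<0$ and $\chi\ge2\min\{\xi,\eta\}$ on $[0,\iy)$.
\end{lemma}

\begin{proof}
Here $H_{11}=2U^4$, $H_{12}=2\ga U^2V^2$ and $H_{22}=2V^4$. Put
$$\vartheta(t):=\frac1{U^2V^2}\int_t^\iy2\xi U^2V^2,\qquad\text{so that}\qquad 1-\vartheta(t)=\frac1{U^2V^2}\int_t^\iy2\eta U^2V^2 .$$
Then \eqref{m} becomes
\begin{equation}\label{xi}
\xi'=\tfrac12U^2+\ga(1-\vartheta)V^2,\qquad \eta'=\ga\vartheta U^2+\tfrac12V^2.
\end{equation}
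In particular $\xi',\eta'\le\ga(U^2+V^2)$, and hence $\chi=2\ga(V^2\eta/\xi'+U^2\xi/\eta')\ge2\min\{\xi,\eta\}$.

Let $\omega=\ga\xi-\eta$. From \eqref{lin},
$$(U^2\omega')'=2U^2\big[(\xi-\eta)\eta'-(\ga^2-1)V^2\eta\big],$$
which is negative wherever $\omega<0$. Suppose that $\omega<0$ somewhere in $(0,\iy)$. Since $\omega(0)=0$, there is a point at which $\omega<0$ and $\omega'<0$. Beyond this point $U^2\omega'$ is negative and decreasing, whereas $U^2\omega'\to0$ by \eqref{xi}. This contradiction shows that $\eta\le\ga\xi$. By symmetry $\xi\le\ga\eta$.

Therefore $\vartheta$ and $1-\vartheta$ lie in $[\frac1{1+\ga},\frac\ga{1+\ga}]$. So $2\ga\vartheta$ and $2\ga(1-\vartheta)$ lie in $[1,\rho]$, where $\rho:=\frac{2\ga^2}{1+\ga}>1$. By \eqref{xi}, $\xi'/\eta'$ lies between $1/(2\ga\vartheta)$ and $2\ga(1-\vartheta)$, hence in $[1/\rho,\rho]$. Since $2\ga-\rho=\frac{2\ga}{1+\ga}>1>1/\rho$, we obtain
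$$\tfrac12\xi'\eta'\,\Theta=\frac{\xi'}{\eta'}+\frac{\eta'}{\xi'}-2\ga\le\rho+\frac1\rho-2\ga<0.\qedhere$$
\end{proof}

\begin{lemma}\label{nondeg}
Assume that $({\bf P})$ holds, or that $\al=\bb=2$ and $\nu>\frac12$. Then the linearization of \eqref{ode} at $(U,V)$ has no even $H^1$ solution other than zero.
\end{lemma}

\begin{proof}
Let $(\phi,\psi)\ne(0,0)$ be such a solution. It lies in $H^2$, so $\phi,\psi,\phi',\psi'\to0$ at infinity. Put
$$K:=U'\phi'-U''\phi=m_1f-\xi U^2f'.$$
By \eqref{lin}, $K'=-H_{12}(f\eta-g\xi)$. The corresponding expression in $V,\psi$ has the opposite derivative, and both vanish at infinity. Hence
$$-K=V'\psi'-V''\psi=m_2g-\eta V^2g'.$$

{\bf Step 1.} We show that $K$ has no zero in $(0,\iy)$, and that $P:=f/\xi$ and $Q:=g/\eta$ are bounded on $[1,\iy)$.

On $(0,\iy)$ we have
$$P'=-K/U'^2,\qquad Q'=K/V'^2,\qquad K'=-H_{12}\xi\eta(P-Q).$$
So $(K,P-Q)$ solves a linear system of first order. If it vanished at one point, it would vanish identically, and $(\phi,\psi)$ would be a multiple of $(U',V')$. This is excluded by $\phi'(0)=0\ne U''(0)$. Therefore
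$$\big(K(P-Q)\big)'=-K^2(U'^{-2}+V'^{-2})-H_{12}\xi\eta(P-Q)^2<0.$$
The quotient $U''/U'=-U''/(U\xi)$ is bounded on $[1,\iy)$, so $KP=-\phi\phi'+\phi^2U''/U'\to0$. Similarly $KQ\to0$. Thus $K(P-Q)>0$ on $(0,\iy)$. Changing the sign of $(\phi,\psi)$ if necessary, we have $K>0$ and $P>Q$. Then $P$ decreases and $Q$ increases, so both are bounded on $[1,\iy)$.

{\bf Step 2.} We derive a contradiction.

Let $e_1=U^2f'/m_1$, $e_2=V^2g'/m_2$ and $Z=e_1-e_2$. Since $U^2f'=U\phi'-U'\phi\to0$, \eqref{lin} gives
$$U^2f'=\int_t^\iy(H_{11}\xi P+H_{12}\eta Q).$$
By \eqref{m} and Step 1, $e_1$ is bounded on $[0,\iy)$, and so is $e_2$. Hence $Z$ is bounded. Moreover $Z(0)=0$ by evenness.

The two formulas for $K$ read $f=\xi e_1+K/m_1$ and $g=\eta e_2-K/m_2$. Inserting them in \eqref{lin}, and using \eqref{m}, we find
\begin{align*}
m_1e_1'&=H_{12}\eta Z-K(H_{11}/m_1-H_{12}/m_2),\\
m_2e_2'&=-H_{12}\xi Z+K(H_{22}/m_2-H_{12}/m_1).
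\end{align*}
Together with the formula for $K'$, this yields
\begin{equation}\label{ZK}
Z'=\chi Z-\Theta K,\qquad K'=-\chi K-H_{12}\xi\eta Z.
\end{equation}

If $({\bf P})$ holds, then $(KZ)'=-\Theta K^2-H_{12}\xi\eta Z^2<0$ on $(0,\iy)$. But $KZ$ vanishes at $0$ and at infinity, a contradiction.

In the other case, Lemma \ref{sign} and $K>0$ give $Z'>\chi Z$ on $(0,\iy)$. Hence $Z\exp(-\int_0^t\chi)$ increases strictly from zero. Since $\chi\ge2\min\{\xi(1),\eta(1)\}>0$ on $[1,\iy)$, we get $Z\to\iy$, again a contradiction.
\end{proof}

\begin{lemma}\label{mono}
Under the assumptions of Lemma \ref{nondeg}, $R$ is strictly monotone.
\end{lemma}

\begin{proof}
Let $(U_k,V_k)$ be the even solution with $V_k(0)/U_k(0)=k$, scaled so that $b=1$ and $a=R(k)$. By Lemma \ref{shoot} it depends continuously on $k$ in $C^1_{\rm loc}$. Since $U_k,V_k$ are decreasing on $(0,\iy)$, \eqref{decay} and \eqref{adm} give exponential decay, locally uniformly in $k$. So the dependence is continuous in $H^1$.

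As $G\in C^2$, the map
$$(a,U,V)\mapsto\big(U-(a^2-\partial_t^2)^{-1}G_U,\ V-(1-\partial_t^2)^{-1}G_V\big)$$
is $C^1$ on $(0,\iy)\times H^1_{\rm even}\times H^1_{\rm even}$. Its derivative in $(U,V)$ at a solution is a compact perturbation of the identity, and it is injective by Lemma \ref{nondeg}. By the implicit function theorem, nearby solutions with the same $a$ coincide. Thus $R$ is locally injective. Being continuous on an interval, it is strictly monotone.
\end{proof}

\subsection{A variational scheme}

Here the exponents are arbitrary. Let $\BB:=\{(u,v)\in\BD:\|u\|_{\la_1}\le1,\ \|v\|_{\la_2}\le1\}$. For $\theta\in[0,1]$ put
$$\Psi(\theta,u,v):=\int_{\RN}F(\sqrt\theta\,u,\sqrt{1-\theta}\,v),\qquad \overline\Psi(\theta):=\sup_{\BB}\Psi(\theta,\cdot,\cdot).$$
Then $\overline\Psi(0)=S_2^{-p/2}$ and $\overline\Psi(1)=S_1^{-p/2}$. We use three facts.
\begin{itemize}
\item[(F1)] Each element of $\N_\nu$ can be written as
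\begin{equation}\label{polar}
\sqrt E\,(\sqrt\theta\,u,\sqrt{1-\theta}\,v),\qquad 0<\theta<1,\quad\|u\|_{\la_1}=\|v\|_{\la_2}=1.
\end{equation}
Its energy is $E/N$, and the two identities defining $\N_\nu$ say that $\Psi(\theta,u,v)=E^{1-p/2}$ and $\partial_\theta\Psi(\theta,u,v)=0$.
\item[(F2)] Suppose that $0<\theta<1$, $u,v\ge0$, $\partial_\theta\Psi(\theta,u,v)=0$, and $(u,v)$ is a critical point of $\Psi(\theta,\cdot,\cdot)$ on the product of the unit spheres. Then $(\sqrt\theta\,u,\sqrt{1-\theta}\,v)$ is a critical point of $\int F$ on the unit sphere of $\BD$. By homogeneity and the maximum principle, \eqref{polar} with $E^{1-p/2}=\Psi(\theta,u,v)$ is a positive solution of \eqref{S}.
\item[(F3)] Let $\BB^*$ be the set of radial pairs in $\BB$ whose profiles are nonnegative, even and nonincreasing on $[0,\iy)$. These profiles are bounded in $H^1(\R)$ and bounded by $C|t|^{-1/2}$, so $\BB^*$ is compact in $L^p\times L^p$. For every $(u,v)\in\BB$ there is $(u^*,v^*)\in\BB^*$ with $\Psi(\theta,u^*,v^*)\ge\Psi(\theta,u,v)$ for all $\theta$. To get it, apply Schwarz symmetrization to $|u|,|v|$ in $\RN$, and then to their profiles in $\R$. Each step preserves the $L^p$ norms, does not increase $\|\cdot\|_{\la_i}$, and does not decrease $\int|u|^\al|v|^\bb$; see \cite{LL}.
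\end{itemize}

\begin{lemma}\label{locmax}
Let $\theta_0\in(0,1]$ and $\Psi_0:=\sup_{[0,\theta_0]}\overline\Psi$. If $\Psi_0>\max\{\overline\Psi(0),\overline\Psi(\theta_0)\}$, then \eqref{S} has a positive solution with energy $\frac1N\Psi_0^{-2/(p-2)}$. Every element \eqref{polar} of $\N_\nu$ with $\theta\le\theta_0$ has at least this energy.
\end{lemma}

\begin{proof}
By (F3), $\Psi_0$ is attained at some $(\theta,u,v)$ with $(u,v)\in\BB^*$, and necessarily $0<\theta<\theta_0$. If $u=0$ or $v=0$, then $\Psi_0\le\overline\Psi(0)$ or $\Psi_0\le\overline\Psi(\theta_0)$, respectively. So both are nonzero, and by maximality both have norm one. Now apply (F2) and (F1).
\end{proof}

Suppose now that $N=4$ and $\al=\bb=2$. The profile of $z_2$ is $\sqrt2\,b\sech(bt)$, and $U=\sech^s(bt)$ is a positive solution of $-U''+a^2U=2\nu_-\cdot2b^2\sech^2(bt)\,U$. The same holds for $z_1$, with $s$ replaced by $1/s$. Since angular derivatives only increase the norms, we get
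\begin{equation}\label{eig}
\max_{\|u\|_{\la_1}=1}\int z_2^2u^2=\frac1{2\nu_-},\qquad \max_{\|v\|_{\la_2}=1}\int z_1^2v^2=\frac1{2\nu_+}.
\end{equation}
For $\hat z_i:=z_i/\|z_i\|_{\la_i}$, a direct computation gives
\begin{equation}\label{ends}
\partial_\theta\Psi(0,u,\hat z_2)=\frac{2\big(2\nu\int z_2^2u^2-1\big)}{\|z_2\|_{\la_2}^2},\qquad
\partial_\theta\Psi(1,\hat z_1,v)=\frac{2\big(1-2\nu\int z_1^2v^2\big)}{\|z_1\|_{\la_1}^2}.
\end{equation}

\begin{lemma}\label{convex}
Under the assumptions of Theorem \ref{th3}, or those of Theorem \ref{th2} with $\nu<\nu_-$, the level $c_\nu$ is attained by a positive solution.
\end{lemma}

\begin{proof}
In both cases $({\bf P})$ holds, so $\Psi(\cdot,u,v)\in C^1[0,1]$ is strictly convex for $(u,v)\ne(0,0)$. The function $\Phi(u,v):=\min_\theta\Psi(\theta,u,v)$ is continuous on $L^p\times L^p$. By (F3) it attains its maximum over $\BB$ at some $(u,v)\in\BB^*$. This maximum is positive, so $u,v\neq0$, and we may take both of norm one.

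Let $\theta$ be the unique minimum point of $\Psi(\cdot,u,v)$. By this uniqueness, $\Phi$ is G\^ateaux differentiable at $(u,v)$, with the same derivative as $\Psi(\theta,\cdot,\cdot)$ (Danskin's theorem). Hence $(u,v)$ is a critical point of $\Psi(\theta,\cdot,\cdot)$ on the product of the unit spheres.

Suppose that $\theta=0$. Then $v\ge0$ is a critical point of $|v|_p^p$ on the unit sphere, so $v=\hat z_2$ up to a dilation. Also $\partial_\theta\Psi(0,u,v)\ge0$. But this derivative equals $-\frac p2|v|_p^p<0$ if $\al>2$, and it is negative in the cubic case by \eqref{eig} and \eqref{ends}. So $\theta\ne0$. In the same way $\theta\neq1$, using $\bb>2$ or $\nu<\nu_+$.

By (F2) we obtain a positive solution with $E^{1-p/2}=\max_\BB\Phi$. For any element of $\N_\nu$, (F1) and convexity give $E^{1-p/2}\le\max_\BB\Phi$. So this solution has energy $c_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
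If $\nu=\frac12$, then $R\equiv1\neq s$, so there is no positive solution; note that $\nu_-<\frac12<\nu_+$. If $\nu\ne\frac12$, Lemmas \ref{limits} and \ref{mono} show that $R$ is a bijection onto the open interval with endpoints $r_\nu$ and $1/r_\nu$, where $r_\nu(r_\nu+1)=4\nu$. The number $s<1$ lies in this interval exactly when $r_\nu<s$ or $r_\nu>1/s$, that is, when $\nu<\nu_-$ or $\nu>\nu_+$. This proves (1), and the existence and uniqueness in (2).

For $\nu<\nu_-$ the solution has energy $c_\nu$ by Lemma \ref{convex}. For $\nu>\nu_+$, \eqref{eig} and \eqref{ends} give $v$ of norm one with $\partial_\theta\Psi(1,\hat z_1,v)<0$. Hence $\sup\overline\Psi>\overline\Psi(1)>\overline\Psi(0)$, and Lemma \ref{locmax} with $\theta_0=1$ shows that the energy is again $c_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Lemmas \ref{limits} and \ref{mono}, $R$ is a bijection of $(0,\iy)$. So the positive solution exists and is unique up to dilations. Its energy is $c_\nu$ by Lemma \ref{convex}.
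\end{proof}

\section{Proof of Theorem \ref{th4}: The case $\al<2\le\bb$}

Here $3<p\le6$ and $\bb<5$. Put
$$\tau:=s^{N-1}<1,\qquad \varrho:=S_2/S_1=\tau^{-2/N},\qquad\theta_0:=\frac\tau{1+\tau}.$$
Then $\varrho\theta_0=\tau^{2/p}/(1+\tau)$, and our assumption is $\nu\le\frac1{15}\tau^{\bb/p}$.

{\bf Step 1.} We construct a positive solution with energy below $M_2$.

By the H\"older inequality and the definition of $S_i$,
\begin{equation}\label{bound}
\overline\Psi(\theta)\le\overline\Psi(0)\Big[(\varrho\theta)^{p/2}+(1-\theta)^{p/2}+p\nu(\varrho\theta)^{\al/2}(1-\theta)^{\bb/2}\Big].
\end{equation}
At $\theta=\theta_0$ the bracket equals $(1+\tau)^{-p/2}(1+\tau+p\nu\tau^{\al/p})$. This is less than $1$, because $p\nu\tau^{\al/p}\le p\tau/15<(p/2-1)\tau$ and $1+p\tau/2\le(1+\tau)^{p/2}$. So $\overline\Psi(\theta_0)<\overline\Psi(0)$.

On the other hand, since $\al<2$, for some $c>0$ and all small $\theta>0$ we have
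$$\Psi(\theta,\hat z_1,\hat z_2)\ge(1-p\theta/2)\overline\Psi(0)+c\,\theta^{\al/2}>\overline\Psi(0).$$
Lemma \ref{locmax} gives a positive solution $(u_\nu,v_\nu)$, with energy $\frac1N\Psi_0^{-2/(p-2)}<M_2$.

{\bf Step 2.} We show that $J_\nu(u_\nu,v_\nu)=c_\nu$.

Take an element \eqref{polar} of $\N_\nu$ with energy below $M_2$, so that $E^{p/2-1}<S_2^{p/2}$. The second identity defining $\N_\nu$ and the H\"older inequality give
$$1<(1-\theta)^{\frac{p-2}2}+\nu\bb(\varrho\theta)^{\frac\al2}(1-\theta)^{\frac{\bb-2}2}\le1-\frac\theta2+5\nu(\varrho\theta)^{\frac\al2}.$$
Hence
\begin{equation}\label{small}
\theta^{1-\al/2}<10\nu\varrho^{\al/2}.
\end{equation}
Moreover,
$$\theta_0^{1-\al/2}\varrho^{-\al/2}=\tau^{\bb/p}(1+\tau)^{\al/2-1}>\tau^{\bb/p}/\sqrt2>10\nu.$$
So $\theta<\theta_0$. By Lemma \ref{locmax}, the energy of this element is at least $J_\nu(u_\nu,v_\nu)$. Thus $(u_\nu,v_\nu)$ is a ground state, with energy $c_\nu$.

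{\bf Step 3.} We let $\nu\to0$.

The function $(\varrho\theta)^{p/2}+(1-\theta)^{p/2}$ is convex, and it is at most $1$ at $0$ and at $\theta_0$. By \eqref{bound}, $\overline\Psi(0)<\Psi_0\le\overline\Psi(0)(1+O(\nu))$, so $c_\nu\to M_2$. Finally $\|u_\nu\|_{\la_1}^2=\theta E\to0$ by \eqref{small}. \hfill$\square$

\section{Proof of Theorem \ref{th5}: Sign-changing competitors}

If $\bb<2$, a positive ground state exists for all $\nu>0$ and $\la_1>\la_2$ by \cite[Theorem 1.1(3)]{CZ}. If $\al\le2\le\bb$, Theorem \ref{th1}(2) shows that there is no positive solution when $\la_1$ is close to $\La_N$. It remains to treat $\al>2$, $\bb\ge2$. Then $N=3$ and $p=6$, and positive solutions always exist by Theorem \ref{th1}(1).

For general $u$, write $u(x)=|x|^{-1/2}U(\log|x|,x/|x|)$, where $U$ is defined on $\mathcal C=\R\times\mathbb S^2$. Then $\|u\|_{\la_1}^2=\int_{\mathcal C}(|\nabla U|^2+a^2U^2)$, and the Sobolev inequality reads
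\begin{equation}\label{sob}
S|U|_6^2\le\int_{\mathcal C}\big(|\nabla U|^2+\tfrac14U^2\big).
\end{equation}
Define
$$\Sigma:=\sup\Big\{\int_{\R^3}F(u,v):\ \|(u,v)\|_\BD=1,\ u(-x)=-u(x),\ v(-x)=v(x)\Big\}.$$

{\bf Step 1.} We choose $\la_2$ and $\nu$.

Fix an odd $u_0\in C_0^\iy(\R^3\setminus\{0\})$ with $|\nabla u_0|_2=1$. Let $v_0$ be radial with profile $(8\pi b)^{-1/2}e^{-b|t|}$, so that $\|v_0\|_{\la_2}=1$. Testing with $(u_0,v_0)$ gives $\Sigma\ge c\,\nu b^{-\bb/2}$, with $c>0$ independent of $\nu,\la_1,\la_2$. Fix $\la_2$ so close to $\frac14$ that $\Sigma\ge8\nu S^{-3}$ for all $\nu$ and $\la_1$. Then fix $\nu\ge1$ so large that $\frac13(8\nu S^{-3})^{-1/2}\le\frac12M_2$.

{\bf Step 2.} We show that for every $\la_1$ there is a nontrivial solution with odd $u$ and energy at most $\frac12M_2$.

Take a maximizing sequence $(u_n,v_n)$ for $\Sigma$, and put $W_n=(U_n^2+V_n^2)^{1/2}$. This sequence is bounded in $H^1(\mathcal C)$, and $\int|\nabla W_n|^2\le1$. Suppose that
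$$\sup_{t\in\R}\int_{[t,t+1]\times\mathbb S^2}W_n^2\to0.$$
Then $\int W_n^4\to0$ by Lions' vanishing lemma \cite{Li}. For $\delta>0$ we have $\int(W_n-\delta)_+^2\le\delta^{-2}\int W_n^4\to0$, so \eqref{sob} gives $\limsup|(W_n-\delta)_+|_6^2\le S^{-1}$. Also $|\min\{W_n,\delta\}|_6^6\le\delta^4|W_n|_2^2$. Letting $\delta\to0$, we get $\limsup\int W_n^6\le S^{-3}$. Since $F(U_n,V_n)\le(1+6\nu)W_n^6$, this implies $\Sigma\le(1+6\nu)S^{-3}<8\nu S^{-3}$, a contradiction.

So, after dilations and along a subsequence, $(u_n,v_n)\rightharpoonup(u,v)$ with $\ell:=\|(u,v)\|_\BD^2\in(0,1]$. The Brezis--Lieb splitting of $\int F$ (see \cite[Lemma 2.3]{CZ} for the coupling term) gives $\Sigma\le\Sigma(\ell^3+(1-\ell)^3)$. Hence $\ell=1$ and $(u,v)$ is a maximizer. By the principle of symmetric criticality, $\Sigma^{-1/4}(u,v)$ solves \eqref{S}. Its energy is $\frac13\Sigma^{-1/2}\le\frac12M_2$.

Nonzero solutions with vanishing first component have energy at least $M_2$, so $u\not\equiv0$. As $U$ is odd on each sphere, $\int|\nabla U|^2\ge2\int U^2$. If $v\equiv0$, then \eqref{sob} would give $\Sigma\le(9/8)^3S^{-3}<8\nu S^{-3}$. So $v\not\equiv0$.

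{\bf Step 3.} We show that all positive solutions have energy above $\frac12M_2$ when $\la_1$ is close to $\frac14$.

Let $\la_{1,n}\to\frac14$, and let $(u_n,v_n)$ be positive solutions for these parameters, with even profiles. They correspond to numbers $k_n$ with $R(k_n)\to0$. The function $R$ is continuous and positive, and its limit at $0$ is not zero because $\bb\ge2$. Hence $k_n\to\iy$. By Lemma \ref{limits} and Fatou's lemma,
$$\liminf_{n\to\iy}J_\nu(u_n,v_n)=\liminf_{n\to\iy}\frac13\int_{\R^3}F(u_n,v_n)\ge\frac13|z_2|_6^6=M_2.$$
Thus, for $\la_1$ close to $\frac14$, the solution of Step 2 has lower energy than every positive solution. In particular, no positive solution is a ground state. \hfill$\square$

\end{document}
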